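\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\F}{\mathbb F}

\title[A halving proof of the multicolor Ramsey lower bound]{A halving proof of the lower bound\\ for multicolor Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained proof, under a page long, that the $\ell$-color Ramsey number of $K_t$ exceeds $2^{(\ell-1)(t-5)/2}$ for all $t,\ell\ge2$. This contains Sawin's bound $2^{0.383796(\ell-2)t+t/2+o(t)}$ and its recent improvement by Brada\v{c}. We use an affine form of Brada\v{c}'s construction that reproduces itself when one vertex is exposed. That one step controls both cliques and independent sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $r(t;\ell)$ be the least $N$ such that every $\ell$-coloring of the edges of $K_N$ contains a monochromatic $K_t$.

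\subsection*{Known results}
Erd\H{o}s \cite{Erdos} proved $r(t;2)\ge 2^{t/2}$. For fixed $\ell\ge3$, Conlon and Ferber \cite{CF} improved the classical lower bounds exponentially, and Wigderson \cite{Wigderson} refined their method to get $r(t;\ell)\ge 2^{3(\ell-2)t/8+t/2+o(t)}$. Sawin \cite{Sawin} then proved
\begin{equation}\label{eq:sawin}
r(t;\ell)\ \ge\ 2^{\,0.383796(\ell-2)t+t/2+o(t)}.
\end{equation}
Campos and Pohoata \cite{CP} and, independently, Attwa, L\'opez Vidal and Morris \cite{ALM} increased the constant slightly, using the random sphere graphs of Ma, Shen and Xie \cite{MSX}. The best bound I know of for fixed $\ell\ge 3$ is due to Brada\v{c} \cite[Theorem~1.6]{Bradac}:
\begin{equation}\label{eq:bradac}
r(t;\ell)=\Omega\bigl(2^{(\ell-1)t/2}\bigr).
\end{equation}

\subsection*{What is new}
We give a simpler proof of \eqref{eq:sawin} and \eqref{eq:bradac}, in the following explicit form.

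\begin{theorem}
For all integers $t,\ell\ge2$, we have $r(t;\ell)>2^{(\ell-1)(t-5)/2}$.
\end{theorem}

For fixed $\ell$ this is \eqref{eq:bradac}. For $t\ge25$ we have $(t-5)/2\ge0.4t$, so
\[
r(t;\ell)>2^{\,0.4(\ell-2)t+t/2-5/2}.
\]
This gives \eqref{eq:sawin} for every $\ell\ge2$, with an error term that does not depend on $\ell$.

The exponent is Brada\v{c}'s, and the random graph below is an affine form of his construction (see Section~\ref{sec:compare}). Overlaying independent $K_t$-free graphs is the method of Alon and R\"odl \cite{AR} and Wigderson \cite{Wigderson}. The new ingredient is the self-similarity of the affine form. Splitting the graph by adjacency to its first vertex, as in the Erd\H{o}s--Szekeres upper bound \cite{ES}, gives the exact recurrences \eqref{eq:C} and \eqref{eq:I}. These replace both the clique argument and the enumeration of independent sets in the earlier proofs.

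\section{The proof}\label{sec:proof}

Let $V$ be a vector space of dimension $d\ge0$ over $\F_2$. Define a random graph $\Gamma(n,d)$ on $\{1,\dots,n\}$ as follows. Give each vertex $v$ a point $x_v\in V$ and a linear function $f_v\colon V\to\F_2$, with all $2n$ choices uniform and independent. Then
\[
\text{join } u<v \quad\text{if and only if}\quad f_u(x_v-x_u)=1 .
\]
Any $k$ given vertices, in their natural order, induce a graph distributed as $\Gamma(k,d)$.

\begin{lemma}
Let $t\ge2$. The graph $\Gamma(n,t-2)$ never contains $K_t$, and any $t$ given vertices form an independent set with probability at most $3^{t}2^{-\binom t2}$.
\end{lemma}

\begin{proof}
Let $C(k,d)$ be the probability that $\Gamma(k,d)$ is complete, and $I(k,d)$ the probability that it has no edges. Suppose $k\ge2$, and reveal $x_1$ and $f_1$.

With probability $2^{-d}$ we have $f_1=0$. Then vertex $1$ is isolated, and the graph on the other vertices is distributed as $\Gamma(k-1,d)$.

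Otherwise $W=\ker f_1$ has dimension $d-1$, and its two cosets cut $V$ in half. A vertex $v>1$ is a non-neighbor of $1$ if $x_v\in x_1+W$, and a neighbor if $x_v$ lies in the other coset. Fix either coset $h+W$. It contains all of $x_2,\dots,x_k$ with probability $2^{-(k-1)}$. Given that it does, the graph on $2,\dots,k$ is distributed as $\Gamma(k-1,d-1)$. Indeed, the points $x_v-h\in W$ and the functions $f_v|_W$ define the same edges, and they are again independent and uniform (each linear function on $W$ has exactly two linear extensions to $V$).

Therefore
\begin{align}
C(k,d)&=(1-2^{-d})\,2^{-(k-1)}\,C(k-1,d-1),\label{eq:C}\\
I(k,d)&=(1-2^{-d})\,2^{-(k-1)}\,I(k-1,d-1)+2^{-d}\,I(k-1,d),\label{eq:I}
\end{align}
where the terms involving $d-1$ are read as zero when $d=0$.

Since $C(2,0)=0$, equation \eqref{eq:C} gives $C(t,t-2)=0$ for all $t\ge2$. This is the first claim.

For the second, we show by induction on $k$ that $I(k,d)\le3^k2^{-\binom k2}$ whenever $1\le k\le d+2$. The case $k=1$ is trivial. For $2\le k\le d+2$, the induction hypothesis applies to both terms of \eqref{eq:I}, and $2^{-d}\le2\cdot2^{-(k-1)}$. Hence
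\[
I(k,d)\ \le\ 3\cdot2^{-(k-1)}\cdot3^{k-1}2^{-\binom{k-1}2}\ =\ 3^k2^{-\binom k2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
Let $N=\lfloor2^{(\ell-1)(t-5)/2}\rfloor$. We must show $r(t;\ell)>N$, which is trivial if $N<t$. Otherwise, take independent copies $\Gamma_1,\dots,\Gamma_{\ell-1}$ of $\Gamma(N,t-2)$. Color each edge of $K_N$ by the least $i$ such that it lies in $\Gamma_i$, and by $\ell$ if there is no such $i$.

By the lemma, the first $\ell-1$ colors contain no $K_t$. A $K_t$ of color $\ell$ is an independent set in every $\Gamma_i$. Since $3^t2^{-\binom t2}<4^t2^{-\binom t2}=2^{-t(t-5)/2}$, the expected number of such sets is less than
\[
N^t\,2^{-(\ell-1)t(t-5)/2}\le1 .
\]
So some outcome has no monochromatic $K_t$.
\end{proof}

\section{Remarks}\label{sec:compare}

Nothing in this section is needed for the theorem.

\subsection*{Comparison with Sawin's proof}
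Sawin maps the vertices at random into a binomial random graph. He must choose the size of that graph and condition on its being $K_t$-free. He then accounts for collisions by a sum involving Stirling numbers, maximizes a quadratic in the number of distinct images, and optimizes the edge density numerically. The last two colors need a separate random coloring. The proofs in \cite{CP,ALM} follow the same scheme and also import estimates from \cite{MSX}. Section~\ref{sec:proof} needs none of these steps.

\subsection*{Comparison with Brada\v{c}'s proof}
Over $\F_2$, Brada\v{c}'s digraph has as vertices the pairs $(a,b)$ of vectors in $\F_2^{t-1}$ with $\langle a,b\rangle=1$. It has an arc $(a,b)\to(a',b')$ when $\langle a,b'\rangle=0$. Identify $f_v$ with its coefficient vector and put
\[
a_v=\bigl(f_v,\ 1+f_v(x_v)\bigr),\qquad b_v=(x_v,\ 1).
\]
Then $\langle a_u,b_v\rangle=1+f_u(x_v-x_u)$. Thus $\Gamma(n,t-2)$ is obtained by sampling from the part of his digraph where $b$ has last coordinate $1$, and keeping the forward arcs. The idea of giving each vertex two vectors and using the order of the vertices is his.

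His analysis has two separate parts. A linear independence argument excludes transitive tournaments, and then the tuples with no forward arc are counted. As I recall that count \cite[Section~3]{Bradac}, it sorts the tuples by the ranks of their initial segments and then estimates a sum over ranks. Our two cases $f_1=0$ and $f_1\ne0$ correspond to the rank staying fixed or increasing.

In the affine form, the constraint $\langle a,b\rangle=1$ holds automatically. The point and the function at a vertex are therefore independent and uniform, and they remain so on passing to a hyperplane. This is why no rank has to be tracked, no sum has to be estimated, and cliques need no separate argument.

\subsection*{Lower-order terms}
The same recurrence also gives, for fixed $\ell\ge2$ and $t\to\infty$,
\begin{equation}\label{eq:sharp}
r(t;\ell)\ \ge\ (1-o(1))\,\frac te\,2^{(\ell-1)(t-1)/2}.
\end{equation}
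For $\ell=2$ this is Erd\H{o}s's bound with its usual constant. For $\ell\ge3$ it exceeds \eqref{eq:bradac} as stated by a factor of order $t$, though I do not claim that this factor is beyond the method of \cite{Bradac}.

To prove \eqref{eq:sharp}, fix an integer $m\ge0$, and write $\binom j2=j(j-1)/2\ge0$ for every integer $j$. We claim that for all $k\ge1$ and $d\ge0$,
\[
I(k,d)\ \le\ (1+2^{-m})^{k-1}\,2^{\binom{k-d+m}2-\binom k2}.
\]
This is clear for $k=1$. For $k\ge2$, put $B=(1+2^{-m})^{k-2}\,2^{\binom{k-d+m}2-\binom k2}$. By induction, the first term of \eqref{eq:I} is at most $B$, and the second is at most
\[
2^{-d-(k-d+m-1)+(k-1)}B=2^{-m}B .
\]
This proves the claim. Taking $m=\lceil\log_2t\rceil$ gives $I(t,t-2)\le2^{-\binom t2+O(\log^2t)}$. Since $\binom Nt<(eN/t)^t$, the proof of the theorem works with $N=\bigl\lfloor\frac te\,I(t,t-2)^{-(\ell-1)/t}\bigr\rfloor$, and \eqref{eq:sharp} follows.

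\end{document}
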